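\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tp}{top}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Diophantine stability in Galois extensions of odd degree over $\Q$}
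\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group of odd order, and let $E/\Q$ be an elliptic curve with no rational $p$-isogeny for any prime $p$ dividing $|G|$. We construct infinitely many Galois extensions $L/\Q$ with group $G$ such that $E(L)=E(\Q)$. We prove the same for abelian varieties of any dimension, under a condition on their $p$-torsion. Nothing is assumed about the rank, the Selmer groups, or the Tate--Shafarevich group.

Results of this kind were known for cyclic groups of prime power order \cite{MR}, and for $p$-groups and certain metabelian groups when the curve has rank zero and satisfies further hypotheses \cite{PR1,PR2}.
\end{abstract}

\section{Introduction}

This article solves the inverse Galois problem for groups of odd order under an added constraint: a given abelian variety must acquire no new points. Following Mazur--Rubin \cite{MR}, we call a variety $X/\Q$ \emph{diophantine-stable} in a number field $L$ if $X(L)=X(\Q)$.

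Mazur and Rubin considered simple abelian varieties whose endomorphisms are all defined over the base field. They proved that for a positive density of primes $p$, and for every $n$, such a variety is diophantine-stable in infinitely many cyclic extensions of degree $p^n$. Quantitative results for abelian extensions are due to Smith \cite{Smith} and Kriz--Nordentoft \cite{KN}, among others. Much less is known for non-abelian solvable groups. Pathak--Ray \cite{PR2} treated $p$-groups with $p\geq5$, for elliptic curves with surjective mod $p$ representation and trivial $p$-Selmer group. In \cite{PR1} they treated certain metabelian groups, again for curves of rank zero.

By a \emph{$G$-field} we mean a Galois extension of $\Q$ with group isomorphic to $G$. Our first result is the following.

\begin{theorem}\label{thE}
Let $G$ be a nontrivial finite group of odd order. Let $E/\Q$ be an elliptic curve such that $E(\Q(\mu_p))[p]=0$ for every prime $p$ dividing $|G|$. Then $E(L)=E(\Q)$ for infinitely many $G$-fields $L$.
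\end{theorem}

The condition at $p$ holds whenever $E$ has no rational $p$-isogeny. By Mazur's theorem \cite{Mazur}, it therefore holds for every $E$ when $p>163$. For a curve with no rational isogeny of odd prime degree, Theorem \ref{thE} applies to all groups of odd order.

Some restriction on $G$ is to be expected. In a $(\Z/2\Z)^4$-field, every place of $\Q$ has an even number of extensions, so every $E/\Q$ has root number $+1$ there (see \cite{DD}). The parity conjecture thus predicts that a curve of odd rank gains rank in every such field.

\medskip

Theorem \ref{thE} is a special case of a result for abelian varieties, in which we may also impose splitting conditions. For an abelian variety $A/\Q$ and an odd prime $p$, consider the condition
\begin{equation}\tag{$*_p$}
\text{some element of $\Gal(\overline\Q/\Q(\mu_p))$ fixes no nonzero point of $A[p]$.}
\end{equation}
It holds, for instance, if $A$ is principally polarized and its mod $p$ Galois image contains the symplectic group.

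\begin{theorem}\label{thA}
Let $G$ be a nontrivial finite group of odd order, and let $A/\Q$ be an abelian variety satisfying $(*_p)$ for every prime $p$ dividing $|G|$. Let $S_0$ be a finite set of primes. Then there are infinitely many $G$-fields $L$, split completely at $S_0$, such that $A(L)=A(\Q)$.
\end{theorem}

The same conclusion follows for every subvariety of $A$. Our method needs $(*_p)$, so it does not cover an elliptic curve with a rational point of order $p$ dividing $|G|$. We also make no claim about the density of the fields $L$ among all $G$-fields.

\subsection{Background on earlier methods}

Scholz and Reichardt realized $p$-groups over $\Q$, for odd $p$, by solving one central embedding problem at a time (see \cite{Serre}). After each step, they twist the solution so that the ramified primes have cyclic decomposition groups. This keeps the next embedding problem locally solvable. Neukirch \cite{Neukirch} extended the method to solvable groups of odd order, using a pigeonhole argument with pairs of auxiliary primes.

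The arguments of \cite{MR,PR2} control ranks through Selmer groups of modules killed by $p$. Call a prime \emph{silent} if its Frobenius has no nonzero fixed vector on $A[p]$. Ramification at silent primes leaves these Selmer groups unchanged, and ramification at other well-chosen primes can shrink them. For a general group, however, one has to study $V_pA\otimes W$ for Artin representations $W$ whose reductions modulo $p$ are reducible. The hypotheses that permit the shrinking then fail.

Smith \cite{Smith} introduced a way to work modulo higher powers of $p$. He compares Cassels--Tate pairings at the vertices of a cube of twists, and expresses their alternating sum through a Frobenius element in a governing field. On the analytic side, Kriz--Nordentoft \cite{KN} assemble all twists ramified at suitable primes into one element of a group ring. We use both ideas, the second in the algebraic form provided by Nekov\'a\v r's Selmer complexes \cite{Nekovar}.

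\subsection{Strategy of the proof}

We climb a chief series of $G$. At a step whose kernel is a $p$-group, we choose the solution of the embedding problem, among those of Scholz type, for which the new part of the $p$-adic Selmer group has the least dimension. Suppose that this dimension is positive.

The twists of this solution by classes ramified at silent primes are described by matrices over a group ring, and the size of these matrices does not depend on the number of primes. Put $\varpi=\zeta_p-1$, and call a twist \emph{frozen} if it leaves the matrices unchanged modulo $\varpi^m$. For large $m$, a frozen twist cannot increase any Selmer rank. By minimality, it preserves all of them.

We show that an $m$-dimensional cube of such twists forces a certain Frobenius symbol to vanish. We then fix $n$ twists, all of whose sums are frozen, and look for one more twist $c$. Two estimates compete:
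\begin{itemize}
\item[(a)] Freezing all the cubes formed by $c$ and $m-1$ of the fixed twists imposes only $O(n^{m-2})$ conditions of bounded degree on $c$.
\item[(b)] The symbols of these cubes are $\binom n{m-1}$ independent linear forms in $c$.
\end{itemize}
For large $n$, this contradicts a theorem of Chevalley type. We prove (b) by a commutator computation. It works for reducible residual representations because we choose the lattice to be generated by the values of a Selmer cocycle. It also uses the fact that no element of a group of odd order can send a nontrivial character of a normal subgroup to its inverse.

\medskip

In \S2 we collect facts on Galois cohomology and prove the theorem of Chevalley type. In \S3 we solve the embedding problems and construct spaces of twists. The matrices and the vanishing of the symbol are the subject of \S4. In \S5 we prove (a) and (b), and we deduce Theorems \ref{thE} and \ref{thA} in \S6.

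\section{Preliminaries}

Throughout, $p$ is an odd prime and $\zeta$ is a primitive $p$th root of unity. We put $F=\Q_p(\zeta)$, $\cO=\Z_p[\zeta]$ and $\varpi=\zeta-1$.

\subsection{Galois cohomology and Selmer groups}

For a number field $K$, let $\Gamma_K$ be its absolute Galois group, and let $\Gamma_v$ be a decomposition group at a place $v$. For a finite set $\Sigma$ of rational primes containing $p$, let $\Gamma_{K,\Sigma}$ be the largest quotient of $\Gamma_K$ unramified outside $\Sigma$ and $\infty$. We write $v\in\Sigma$ if $v$ lies above a prime of $\Sigma$. All cochains are continuous.

We use the following facts about finite modules of $p$-power order, for which see \cite[Chapters VII and VIII]{NSW}. Since $p$ is odd, the infinite places contribute no cohomology in positive degrees.
\begin{itemize}
\item The cohomology of $\Gamma_{K,\Sigma}$ is finite and vanishes in degrees above $2$. Its Euler characteristic does not change when $\Sigma$ is enlarged.
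\item For a module $Z$ with dual $Z'=\Hom(Z,\mu_{p^\infty})$, the images of $H^1(\Gamma_{K,\Sigma},Z)$ and $H^1(\Gamma_{K,\Sigma},Z')$ in the local cohomology at $\Sigma$ are exact annihilators of each other. The everywhere locally trivial subgroups of $H^2(\Gamma_K,Z)$ and $H^1(\Gamma_K,Z')$ are dual (Poitou--Tate).
\item The local invariants of a class in $H^2(\Gamma_{K,\Sigma},\mu_{p^n})$ sum to zero. They determine the class if the places in $\Sigma$ generate the class group of $K$.
\end{itemize}

Let $\mathfrak Q$ be a place of $\overline\Q$ above a prime $q\equiv1\pmod p$. We write $\varphi_{\mathfrak Q}$ for a lift of Frobenius, and $\tau_{\mathfrak Q}$ for an inertia element that multiplies $q^{1/p}$ by $\zeta$. By the formula for the tame symbol, there is an isomorphism $\kappa:\mu_p\to\F_p$, independent of $\mathfrak Q$, such that
\begin{equation}\label{tame}
\inv(\chi\cup u)=\chi(\tau_{\mathfrak Q})\,\kappa(u(\varphi_{\mathfrak Q}))
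\end{equation}
for all $\chi\in H^1(\Gamma_{\mathfrak Q},\F_p)$ and all unramified $u\in H^1(\Gamma_{\mathfrak Q},\mu_p)$.

For a representation $V$ of $\Gamma_K$ over $F$ that is de Rham at $p$, put $V^*=\Hom_F(V,F(1))$. Let $H^1_f(K_v,V)$ and $H^1_f(K,V)$ be the local and global groups of Bloch--Kato \cite{BK}. The local groups for $V$ and $V^*$ annihilate each other. The global group is compatible with direct sums and with Shapiro's lemma, and $A(K)\otimes\Q_p$ embeds in $H^1_f(K,V_pA)$.

\begin{lemma}\label{euler}
Let $L/\Q$ be a Galois extension of odd degree in which $p$ and the primes of bad reduction for $A$ split completely. Let $K\subset L$, and let $W$ be a representation of $\Gal(L/K)$ over $F$. Then $V_pA\otimes W$ is semisimple, and each of its summands $V$ satisfies $\dim H^1_f(K,V)=\dim H^1_f(K,V^*)$.
\end{lemma}

\begin{proof}
The fields $L$ and $\Q(A[p^\infty])$ have no ramified prime in common, so $\Gamma_K$ surjects onto the product of $\Gal(\Q(A[p^\infty])/\Q)$ and $\Gal(L/K)$. By Faltings \cite{Faltings}, $V_pA$ is semisimple with commutant $\End(A)\otimes\Q_p$. This proves the first claim. After extending scalars to $\overline\Q_p$, it also reduces the second to the case $V=eV_pA\otimes W'$, where $e$ is an idempotent of $\End(A)\otimes\overline\Q_p$ and $W'$ is a summand of $W$.

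The representation $W'$ is trivial at the places above $p$ and $\infty$, and neither $V$ nor $V^*$ has invariants. The Euler characteristic formula for $H^1_f$ \cite[Chapter II]{FPR} therefore reads
\[
\dim H^1_f(K,V)-\dim H^1_f(K,V^*)=[K:\Q]\dim W'\cdot\bigl(\dim e\Lie(A)-\dim eH_1(A(\mathbb C),\Q)^+\bigr),
\]
with scalars extended on the right. The $\End(A)$-modules $\Lie(A)$ and $H_1(A(\mathbb C),\Q)^+$ become isomorphic over $\mathbb R$. Hence they are isomorphic, and the right side vanishes.
\end{proof}

\subsection{Zeros of functions of bounded degree}

A map $\Phi$ between abelian groups has \emph{degree less than $m$} if it is killed by every product of $m$ difference operators $\Delta_h\Phi(c)=\Phi(c+h)-\Phi(c)$. The next lemma is a variant of Schanuel's extension \cite{Schanuel} of Chevalley's theorem.

\begin{lemma}\label{chev}
Let $\cX$ be a finite-dimensional $\F_p$-vector space. Let $\Phi:\cX\to(\cO/\varpi^m)^R$ have degree less than $m$, with $\Phi(0)=0$. Then the zeros of $\Phi$ span a subspace of codimension at most $mp^{m+1}R$.
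\end{lemma}

\begin{proof}
Let $h_1,\dots,h_t$ be independent modulo this subspace. Embed the target in $(\Z/p^m\Z)^{pR}$. On $\{0,1\}^t$, the coordinates of $\Phi(\sum\epsilon_ih_i)$ are the reductions of polynomials $P_j(\epsilon)$ with integer coefficients and degree less than $m$. Their only common zero modulo $p^m$ is $\epsilon=0$.

By Lucas's theorem, the integer $\prod_j\binom{P_j(\epsilon)-1}{p^m-1}$ is congruent modulo $p$ to $1$ at $\epsilon=0$ and to $0$ elsewhere. So its alternating sum over $\{0,1\}^t$ is nonzero, and its degree as a polynomial in $\epsilon$ is at least $t$. That degree is at most $mp^{m+1}R$.
\end{proof}

\section{Scholz lifts and their twists}

Fix $A$, $G$ and $S_0$ as in Theorem \ref{thA}, and put $N=|G|$. We enlarge $S_0$ to contain the primes of bad reduction for $A$ and all primes up to $N+1$.

\begin{defn}
A surjection $\psi$ from $\Gamma_\Q$ to a quotient of $G$ is \emph{Scholz} if it is trivial on the decomposition groups at $S_0$, and if the following holds at each ramified prime $q$. The inertia and decomposition groups have the same image, this image is a cyclic $\ell$-group for some prime $\ell$, and $q\equiv1\pmod{\ell^N}$.
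\end{defn}

Until the end of \S5, we fix a quotient $H$ of $G$, a minimal normal subgroup $Z$ of $H$, and a Scholz surjection $\psi_0:\Gamma_\Q\to H/Z$. By the Feit--Thompson theorem \cite{FT}, $Z$ is a simple $\F_p[H/Z]$-module for some odd prime $p$. If $\psi:\Gamma_\Q\to H$ lifts $\psi_0$, then the other lifts are the products $c\psi$ with $c\in Z^1(\Gamma_\Q,Z)$.

In \S3.1 we show that $\psi_0$ has a Scholz lift, and in \S3.2 we construct spaces of twists of such a lift. The argument is Neukirch's \cite{Neukirch}. We give it in full because we need to prescribe the Frobenius elements of the auxiliary primes.

\subsection{Solving the embedding problem}

Put $Z'=\Hom(Z,\mu_p)$, and let $\iota$ be a complex conjugation. Then $\iota$ acts as $1$ on $Z$ and as $-1$ on $Z'$.

\begin{lemma}\label{twoprimes}
Let $L/\Q$ be a finite Galois extension such that $\Gamma_L$ acts trivially on $Z$, and let $\Sigma$ contain $p$ and the primes ramified in $L$. Let $\varphi\in\Gamma_{L(\mu_p)}$, let $z\in Z$ be nonzero, and let $\delta_v\in H^1(\Gamma_v,Z)$ for $v\in\Sigma$. Assume that
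\begin{equation}\label{compat}
\frac12\sum_{v\in\Sigma}\inv_v(\delta_v\cup u)+\kappa(u(\varphi)(z))=0\qquad\text{for all }u\in H^1(\Gamma_{\Q,\Sigma},Z').
\end{equation}
Let $\Omega/\Q$ be a finite Galois extension. Then there are two primes $q,q'\notin\Sigma$, unramified in $\Omega$, and a class $c\in H^1(\Gamma_{\Q,\Sigma\cup\{q,q'\}},Z)$ restricting to $\delta_v$ at each $v\in\Sigma$, with the following property. Above each of $q$ and $q'$ there is a place $\mathfrak Q$ such that
\[
\varphi_{\mathfrak Q}=\varphi\text{ on }\Omega L(\mu_p),\qquad c(\tau_{\mathfrak Q})=z,\qquad c(\varphi_{\mathfrak Q})=0.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega\supset L(\mu_p)$. We construct places above distinct primes $q_1,q_2,\dots$ outside $\Sigma$ and unramified in $\Omega$, with elements $\varphi_j,\tau_j$, together with classes $c_j$ unramified outside $\Sigma\cup\{q_j\}$. Writing $s_j=c_j(\varphi_j)$, we require that
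\[
\varphi_j|_\Omega=\varphi|_\Omega,\qquad c_j|_{\Gamma_v}=\tfrac12\delta_v\ \ (v\in\Sigma),\qquad c_j(\tau_j)=z,\qquad c_j(\varphi_i)=c_i(\varphi_j)=-s_i\ \ (i<j).
\]

Suppose this has been done for all $i<j$. Let $\delta_i$ be the unramified class at $q_i$ with value $-s_i$. By Poitou--Tate duality and \eqref{tame}, a class $c_j$ with the required local behaviour exists if
\begin{equation}\label{PT}
\frac12\sum_{v\in\Sigma}\inv_v(\delta_v\cup u)+\sum_{i<j}\inv_{q_i}(\delta_i\cup u)+\kappa(u(\varphi_j)(z))=0
\end{equation}
for every $u$ unramified outside $\Sigma\cup\{q_1,\dots,q_{j-1}\}$. Let $\mathcal I\subset\Gamma_\Omega$ be the subgroup generated by the conjugates of $\tau_1,\dots,\tau_{j-1}$. By the Chebotarev density theorem, it is enough to find $t\in\mathcal I$ such that \eqref{PT} and the equations $c_i(\varphi_j)=-s_i$ hold with $\varphi t$ in place of $\varphi_j$.

With $\varphi$ in place of $\varphi_j$, the left side of \eqref{PT} is a linear form in $u$. By \eqref{compat}, it depends only on the values $u(\tau_i)$. Since the conjugates of $z$ span $Z$, every such form is $u\mapsto-\kappa(u(t_1)(z))$ for some $t_1\in\mathcal I$. For the same reason, some $t_2\in\mathcal I$ satisfies $c_i(\varphi t_2)=-s_i$ for all $i<j$. Conjugation by $\iota$ preserves the values of the $c_i$ on $\mathcal I$ and negates those of $u$. Hence we may take
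\[
t=(t_1\cdot\iota t_1^{-1}\iota\cdot t_2\cdot\iota t_2\iota)^{(p+1)/2}.
\]

Finally, $Z$ is finite, so $s_i=s_j$ for some $i<j$. The class $c=c_i+c_j$ has the stated properties.
\end{proof}

\begin{prop}\label{lift}
The surjection $\psi_0$ has a Scholz lift $\psi:\Gamma_\Q\to H$.
\end{prop}

\begin{proof}
Let $L$ be any Galois extension of odd degree that trivializes $Z$, and put $L_1=L(\mu_{p^N})$. The element $\iota$ is central in $\Gal(L_1/\Q)$ and acts as $-1$ on $Z'$, so $H^1(\Gal(L_1/\Q),Z')=0$. As $Z'$ is simple, it follows that
\begin{equation}\label{onto}
u(\Gamma_{L_1})=Z'\qquad\text{for every nonzero }u\in H^1(\Gamma_\Q,Z').
\end{equation}
In particular, no nonzero $u$ is everywhere locally trivial. By duality, the same holds in $H^2(\Gamma_\Q,Z)$, which contains the obstruction to lifting $\psi_0$.

We next choose local lifts. At $S_0$ we take the trivial lift, and at the other unramified primes we take unramified lifts. At a ramified prime $q$, we lift a generator of the image to an element $g\in H$ of $\ell$-power order. Since $\Q_q^\times\otimes\Z/\ell^N\Z$ is free over $\Z/\ell^N\Z$, the local character lifts to $\langle g\rangle$, and this lift is again totally ramified. So $\psi_0$ has a global lift $\psi_1$.

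Let $L$ be the field cut out by $\psi_1$, and let $\Sigma$ consist of $S_0$ and the primes ramified in $L$. For $v\in\Sigma$, let $\delta_v$ be the class that carries $\psi_1$ to the chosen local lift. Fix a nonzero $z\in Z$. By \eqref{onto}, the forms $u\mapsto\kappa(u(\varphi)(z))$ with $\varphi\in\Gamma_{L_1}$ make up the whole dual of $H^1(\Gamma_{\Q,\Sigma},Z')$. So \eqref{compat} holds for some $\varphi\in\Gamma_{L_1}$.

Apply Lemma \ref{twoprimes} with $\Omega=L_1$, and put $\psi=c\psi_1$. This lift satisfies the local conditions. It is surjective because its image contains $z$ and maps onto $H/Z$.
\end{proof}

\subsection{Spaces of twists}

Let $\psi$ be a Scholz lift of $\psi_0$, and let $L$ be the field that it cuts out. Let $S$ be a finite set containing $S_0$ and the primes ramified in $L$. We take $S$ so large that its places generate the class group of every subfield of $L$.

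An element of $\Gamma_{L(\mu_p)}$ is \emph{silent} if it fixes no nonzero point of $A[p]$. A prime $q\notin S$ is silent if its Frobenius elements are. Let $\cN$ be the kernel of the map from $\Gamma_{L(\mu_p)}$ to its maximal abelian pro-$p$ quotient.

Silent elements exist, by $(*_p)$ and because $L\cap\Q(A[p],\mu_p)=\Q$. The prime-to-$p$ part of a silent element has the same eigenvalues on $A[p]$, and it lies in $\cN$. We may therefore fix a silent element $\sigma\in\cN$.

\begin{defn}
A \emph{twisting space} $(\cX,\Sigma)$ consists of a finite set $\Sigma\supset S$ and a subspace $\cX\subset H^1(\Gamma_{\Q,\Sigma},Z)$ such that:
\begin{itemize}
\item[(a)] the primes in $\Sigma\setminus S$ are silent and congruent to $1$ modulo $p^N$;
\item[(b)] every $c\in\cX$ is locally trivial at $S$;
\item[(c)] at each prime of $\Sigma\setminus S$, every $c\in\cX$ is either locally trivial, or ramified with local image of order $p$.
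\end{itemize}
\end{defn}

If $c$ lies in a twisting space, then $c\psi$ is again a Scholz lift of $\psi_0$. The local conditions are clear. If $c$ is ramified at some prime outside $S$, then surjectivity follows as in Proposition \ref{lift}. This will be so for every nonzero $c$ that we use, since all of our twisting spaces are built from $(0,S)$ by the following step.

\begin{prop}\label{adjoin}
Let $(\cX,\Sigma)$ be a twisting space. Let $\varphi\in\cN$ be silent, let $z\in Z$ be nonzero, and let $\Omega/\Q$ be a finite Galois extension. Then there is a twisting space $(\cX\oplus\F_pd,\,\Sigma\cup\{q,q'\})$ such that $d$ is locally trivial at $\Sigma$, and $\cX$ is locally trivial at $q$ and $q'$. Moreover, above each of $q$ and $q'$ there is a place $\mathfrak Q$, unramified in $\Omega$, with $\varphi_{\mathfrak Q}|_\Omega=\varphi|_\Omega$ and $d(\tau_{\mathfrak Q})=z$.
\end{prop}

We say that $d$ is adjoined \emph{with type $(\varphi,z)$ relative to $\Omega$}.

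\begin{proof}
Enlarge $\Omega$ to contain $L(A[p],\mu_{p^N})$ and the fields cut out by the classes in $\cX$. Since $\varphi\in\cN$, it fixes $\mu_{p^N}$, and every cocycle with values in $Z$ or $Z'$ vanishes at $\varphi$. Now apply Lemma \ref{twoprimes} with all $\delta_v=0$.
\end{proof}

\section{Selmer groups in a space of twists}

Keep $\psi$, $L$ and $S$ as in \S3.2. For a nonzero linear form $\lambda:Z\to\F_p$, let $H_\lambda\subset H$ be its stabilizer, and let $K_\lambda\subset L$ be the fixed field of $H_\lambda$. Define a representation of $\Gamma_{K_\lambda}$ over $F$ by
\begin{equation}\label{Vlambda}
\mathbb V_\lambda(\psi)=V_pA\otimes\bigl(\Ind_Z^{H_\lambda}\zeta^\lambda\bigr)\circ\psi .
\end{equation}
A class $c\in H^1(\Gamma_\Q,Z)$ gives a homomorphism $\chi_c=\lambda\circ c:\Gamma_{K_\lambda}\to\F_p$. We write $V(c)$ for the twist of a representation $V$ by $\zeta^{\chi_c}$. Since $Z$ acts by scalars on the induced representation, we have $\mathbb V_\lambda(c\psi)=\mathbb V_\lambda(\psi)(c)$.

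In this section we fix $\lambda$, write $K=K_\lambda$, and fix a summand $V$ of $\mathbb V_\lambda(\psi)$ with a stable $\cO$-lattice $T$. We put $T^*=\Hom_\cO(T,\cO(1))$, and a bar denotes reduction modulo $\varpi$. In \S4.1 we attach to $T$ a matrix that computes the Selmer groups of the twists. In \S4.2 we prove that a cube of twists with constant Selmer rank forces a symbol to vanish.

\subsection{The Selmer matrix}

Let $(\cX,\Sigma)$ be a twisting space, and let $\Lambda=\cO[\cX^\vee]$ be the group ring of the dual space. It is a complete local ring with residue field $\F_p$. Each $c\in\cX$ gives a homomorphism $\Lambda\to\cO$, written $f\mapsto f(c)$, which sends $t\in\cX^\vee$ to $\zeta^{t(c)}$. A difference operator multiplies $\zeta^{t(c)}$ by a multiple of $\varpi$. Therefore
\begin{equation}\label{degree}
c\longmapsto f(c)\bmod\varpi^m\quad\text{has degree less than $m$, for every }f\in\Lambda.
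\end{equation}

For $g\in\Gamma_K$, let $[g]\in\cX^\vee$ be the form $c\mapsto\chi_c(g)$. For a $\Lambda$-algebra $B$ that is finitely generated as an $\cO$-module, let $g$ act on $T_B=T\otimes_\cO B$ by $g\otimes[g]$, and on $T^*_B=T^*\otimes_\cO B$ by $g\otimes[g]^{-1}$. These two modules pair into $B(1)$.

A silent element has no eigenvalue $1$ on $\overline T$ or on $\overline{T^*}$. By local duality, the local Euler characteristic formula, and induction on the length of $B$, we obtain
\begin{equation}\label{acyclic}
H^i(\Gamma_v,T_B)=H^i(\Gamma_v,T^*_B)=0\qquad(v\in\Sigma\setminus S,\ i\geq0)
\end{equation}
for finite $B$, and then for all $B$ by passing to the limit.

For $v\in S$, the character $[\,\cdot\,]$ is trivial on $\Gamma_v$. Let $U_v$ be the finite free $\cO$-module of cocycles $\Gamma_v\to T$ whose class in $H^1(\Gamma_v,V)$ lies in $H^1_f$. Define $U_v^*$ likewise for $T^*$. Then
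\begin{equation}\label{isotropic}
\inv_v(\xi\cup\xi^*)=0\qquad(\xi\in U_v\otimes B,\ \xi^*\in U_v^*\otimes B).
\end{equation}
Consider the complex of $\Lambda$-modules
\[
C^1=C^1(\Gamma_{K,\Sigma},T_\Lambda)\oplus\bigoplus_{v\in S}U_v\otimes\Lambda,\qquad
C^i=C^i(\Gamma_{K,\Sigma},T_\Lambda)\oplus\bigoplus_{v\in S}C^{i-1}(\Gamma_v,T_\Lambda)\quad(i\geq2),
\]
with differential $D(x,(\xi_v))=(dx,(x|_{\Gamma_v}-\xi_v))$ in degree $1$, and $D(w,(\varepsilon_v))=(dw,(w|_{\Gamma_v}-d\varepsilon_v))$ in higher degrees. We call the kernel of $D$ on $C^1\otimes B$ the module of \emph{Selmer cocycles} of $T_B$.

\begin{prop}\label{matrix}
The complex $C$ is the direct sum of a contractible complex and a complex $P$ of finite free $\Lambda$-modules. The matrix $M_T$ of $P^1\to P^2$ has the following properties.
\begin{itemize}
\item[{\rm(a)}] For $c\in\cX$, we have $\dim H^1_f(K,V(c))=\operatorname{rank}\ker M_T(c)-\dim V$.
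\item[{\rm(b)}] If the twisting space is enlarged, then the new matrix may be chosen so that it specializes to the old one. In particular, its size and the matrix $M_T(0)$ do not change.
\end{itemize}
\end{prop}

\begin{proof}
Write $C^i\otimes\F_p=D(Y^{i-1})\oplus Q^i\oplus Y^i$, where $D$ is injective on $Y^i$ and $Q^i$ maps isomorphically onto the cohomology. The spaces $Q^i$ are finite. Each $C^i$ is the completion of a free $\Lambda$-module. So lifts of bases of the $Y^i$, together with their images under $D$, topologically span a contractible subcomplex that is a direct summand in each degree. Such a subcomplex is a direct summand of $C$. A complement $P$ has finite free terms, and its differential vanishes modulo the maximal ideal.

The kernel of $M_T(c)$ is the module of Selmer cocycles of $T(c)$. Part (a) follows from \eqref{acyclic}, because the coboundaries have rank $\dim V$.

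For (b), let $\Sigma'\supset\Sigma$ be the new set of primes. The kernel of $\Gamma_{K,\Sigma'}\to\Gamma_{K,\Sigma}$ is generated by inertia groups at silent primes, so it has no nonzero equivariant homomorphism to $\overline T$. Hence inflation with coefficients in $\overline T$ is bijective on $H^1$ and injective on $H^2$. It is bijective on $H^2$ because the Euler characteristics agree. Inflation therefore induces a map from $P$ to the specialization of the new complex $P'$ that is bijective modulo the maximal ideal, and so is an isomorphism. It remains to lift the bases of $P$ to $P'$.
\end{proof}

We always choose the matrices compatibly as in (b). Fix $k$ such that $\varpi^k$ kills the torsion of $\coker M_T(0)$, and fix an integer $m>k$.

\begin{defn}
A class $c\in\cX$ is \emph{frozen} for $T$ if $M_T(c)\equiv M_T(0)\pmod{\varpi^m}$.
\end{defn}

\begin{lemma}\label{semicont}
If $c$ is frozen for $T$, then $\dim H^1_f(K,V(c))\leq\dim H^1_f(K,V)$. If equality holds, then $\varpi^k$ kills the torsion of $\coker M_T(c)$.
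\end{lemma}

\begin{proof}
The matrices $M_T(c)$ and $M_T(0)$ have the same elementary divisors of valuation less than $m$. These include all the nonzero elementary divisors of $M_T(0)$.
\end{proof}

The same constructions apply to $T^*$, twisted by the inverse character.

\subsection{A reciprocity law for cubes of twists}

Let $x$ and $y$ be Selmer cocycles of $T$ and $T^*$. Let $(\cX_0,\Sigma_0)$ be a twisting space, and let $c_1,\dots,c_{m-1}\in\cX_0$. We make
\[
\bA=\F_p[e_1,\dots,e_{m-1}]/(e_1^2,\dots,e_{m-1}^2)
\]
into an $\cO[\cX_0^\vee]$-algebra by $t\mapsto\prod_i(1+t(c_i)e_i)$. Put $e=e_1\cdots e_{m-1}$, and let $\tp:\bA\to\F_p$ take the coefficient of $e$.

\begin{defn}\label{pairs}
A \emph{lifting pair} for $c_1,\dots,c_{m-1}$ consists of cocycles $x_0:\Gamma_{K,\Sigma_0}\to T_\bA$ and $y_0:\Gamma_{K,\Sigma_0}\to T^*_\bA$, with constant terms $\bar x$ and $\bar y$, such that $\tp(x_0\cup y_0)=d\gamma$ for some cochain $\gamma:\Gamma_{K,\Sigma_0}\to\mu_p$. There are finitely many lifting pairs, and we fix one $\gamma$ for each. The \emph{symbol} of the pair is the locally constant function on silent elements given by
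\[
h(\varphi)=\kappa\Bigl(\gamma(\varphi)-\tp\bigl\langle(\varphi-1)^{-1}x_0(\varphi),\,y_0(\varphi)\bigr\rangle\Bigr)\in\F_p,
\]
where $\mu_p$ is written additively.
\end{defn}

A \emph{subsum} of a list of classes is the sum of a possibly empty sublist.

\begin{thm}\label{recip}
Let $(\cX,\Sigma)$ be a twisting space containing $(\cX_0,\Sigma_0)$. Assume that all subsums of $c_1,\dots,c_{m-1}$ are frozen for $T$ and $T^*$. Then there is a lifting pair whose symbol $h$ has the following property.

Let $c\in\cX$ be locally trivial at $\Sigma_0$. Suppose that every subsum $c'$ of $c_1,\dots,c_{m-1},c$ is frozen for $T$ and $T^*$, and satisfies $\dim H^1_f(K,V(c'))=\dim H^1_f(K,V)$. Then
\begin{equation}\label{law}
\sum_{v\in\Sigma\setminus\Sigma_0}\chi_c(\tau_v)\,h(\varphi_v)=0.
\end{equation}
Here $v$ runs over places of $K$, and $\tau_v,\varphi_v$ are taken at any one place of $\overline\Q$ above $v$.
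\end{thm}

\begin{proof}
We define a pairing, show that it vanishes at each vertex of the cube, and compute the alternating sum over the vertices.

\medskip\noindent\emph{The pairing.} The following formula is that of the Cassels--Tate pairing (compare \cite{Flach}). Let $B$ be a $\Lambda$-algebra of finite order. Let $o=(w,(\varepsilon_v)_{v\in S})$ be a cocycle in $C^2\otimes B$, and let $y'$ be a Selmer cocycle of $T^*_B$. For $v\in\Sigma\setminus S$, we use \eqref{acyclic} to choose $\varepsilon_v$ with $d\varepsilon_v=w|_{\Gamma_v}$. Since $H^3$ vanishes, we may write $w\cup y'=d\eta$ on $\Gamma_{K,\Sigma}$. Put
\[
(o,y')=\sum_{v\in\Sigma}\inv_v(\varepsilon_v\cup y'-\eta)\in B.
\]
This is independent of the choices, by \eqref{acyclic} and global reciprocity. It is bilinear and compatible with change of $B$. If $o=D(x',(\xi_v))$, we may take $\eta=x'\cup y'$, and $\varepsilon_v=x'|_{\Gamma_v}$ outside $S$. Then $(o,y')=0$ by \eqref{isotropic}.

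\medskip\noindent\emph{The lifting pair.} The cocycle $x$ corresponds to a vector $\mathbf x\in\ker M_T(0)$. Regarding $\mathbf x$ as a constant vector over $\Lambda$, we obtain an element $\tilde x\in P^1\subset C^1$ with $D\tilde x=M_T\mathbf x$. Define $\tilde y$ in the same way. At a frozen class, both $D\tilde x$ and $D\tilde y$ specialize to multiples of $\varpi^m$.

Put $c_m=c$, and make $\cR=\cO[e_1,\dots,e_m]/(e_i^2-\varpi e_i)$ into a $\Lambda$-algebra by $t\mapsto\prod_i(1+e_i)^{t(c_i)}$. For $I\subset\{1,\dots,m\}$, write $c_I=\sum_{i\in I}c_i$ and $e_I=\prod_{i\in I}e_i$. Setting $e_i=\varpi$ for $i\in I$, and $e_i=0$ otherwise, recovers the specialization at $c_I$. If $f\in\Lambda$ has image $\sum f_Ie_I$ in $\cR$, then
\begin{equation}\label{mobius}
\varpi^{|I|}f_I=\sum_{J\subset I}(-1)^{|I|-|J|}f(c_J).
\end{equation}

We have $\bA=\cR/(\varpi,e_m)$. Let $x_0$ and $y_0$ be the global components of the images of $\tilde x$ and $\tilde y$ over $\bA$. They do not depend on $c$. Applying \eqref{mobius} to $D\tilde x$ and $D\tilde y$ with $m\notin I$ shows that they are Selmer cocycles. By \eqref{acyclic}, they vanish on the inertia groups at $\Sigma\setminus\Sigma_0$, so they factor through $\Gamma_{K,\Sigma_0}$. The class of $\tp(x_0\cup y_0)$ is locally trivial at $\Sigma_0$, by \eqref{acyclic} and \eqref{isotropic}. It is therefore trivial, by our choice of $S$. Thus $(x_0,y_0)$ is a lifting pair.

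\medskip\noindent\emph{Vanishing at the vertices.} For each $I$, let $o_I=\varpi^{-m}M_T(c_I)\mathbf x$. This is an integral cocycle whose class in $\coker M_T(c_I)$ is torsion. By Lemma \ref{semicont}, $\varpi^ko_I$ is a coboundary. The specialization of $\tilde y$ at $c_I$ is a Selmer cocycle modulo $\varpi^m$, and its pairing with $o_I$ is an element of $\cO/\varpi^m$ killed by $\varpi^k$. Since $m>k$, we obtain $(\bar o_I,\bar y)=0$. Hence
\begin{equation}\label{vanish}
(o,\bar y)=0,\qquad\text{where}\quad o=(w,(\varepsilon_v))=\sum_I(-1)^{m-|I|}\bar o_I .
\end{equation}

\medskip\noindent\emph{The alternating sum.} By \eqref{mobius}, we have $D\tilde x=e\,e_m\,o$ over $\cR/\varpi=\bA[e_m]/(e_m^2)$. Let $(x_1,(\xi_v))$ be the coefficient of $e_m$ in $\tilde x$. The factor $1+\chi_c(g)e_m$ in the Galois action adds the term $e_m\chi_c\cup(\,\cdot\,)$ to the differential. So, as cochains with values in $T_\bA$,
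\[
dx_1+\chi_c\cup x_0=ew,\qquad x_1|_{\Gamma_v}-\xi_v=e\varepsilon_v\quad(v\in S).
\]
Since $w\cup\bar y=\tp(ew\cup y_0)$, we may compute $(o,\bar y)$ with $\eta=\tp(x_1\cup y_0)-\chi_c\cup\gamma$. The local cocycle at $v$ is then
\[
\tp\bigl((e\varepsilon_v-x_1)\cup y_0\bigr)+\chi_c\cup\gamma .
\]
For $v\in S$ this equals $-\tp(\xi_v\cup y_0)$, which has invariant zero by \eqref{isotropic}.

For $v\in\Sigma\setminus S$, write $x_0|_{\Gamma_v}=df$ with $f\in T_\bA$. Then $x_1-\chi_c\cup f-e\varepsilon_v$ is a cocycle on $\Gamma_v$, and so a coboundary by \eqref{acyclic}. The local class is therefore
\[
\chi_c\cup\bigl(\gamma-\tp(f\cup y_0)\bigr),
\]
in which the second factor is a cocycle. If $v\in\Sigma_0$, then $\chi_c$ vanishes on $\Gamma_v$. Otherwise the second factor is unramified and $f=(\varphi_v-1)^{-1}x_0(\varphi_v)$, so the invariant is $\chi_c(\tau_v)h(\varphi_v)$ by \eqref{tame}. Thus \eqref{vanish} is the identity \eqref{law}.
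\end{proof}

\section{Scholz lifts with no new Selmer classes}

For a Scholz lift $\psi$ of $\psi_0$, recall \eqref{Vlambda} and put
\[
r(\psi)=\sum_{\lambda\neq0}\dim H^1_f(K_\lambda,\mathbb V_\lambda(\psi)).
\]
This section is devoted to the following result.

\begin{thm}\label{step}
There is a Scholz lift $\psi$ of $\psi_0$ with $r(\psi)=0$.
\end{thm}

By Proposition \ref{lift}, we may choose a Scholz lift $\psi$ with $r(\psi)$ minimal. We assume that $r(\psi)>0$, and use the notation of \S3.2 for this $\psi$. In \S5.1 we choose a lattice and the integer $m$. In \S5.2 we construct twists with many independent symbols, and in \S5.3 we reach a contradiction.

\subsection{Choosing the lattice and the dimension of the cube}

Decompose every $\mathbb V_\lambda(\psi)$ into irreducible summands. Fix $\lambda$, $K=K_\lambda$, and one of these summands $V\subset\mathbb V_\lambda(\psi)$ with $H^1_f(K,V)\neq0$. Since $\sigma-1$ is invertible on $V$, a nonzero class in this group has a representative $x$ with $x(\sigma)=0$.

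Let $T$ be the $\cO$-span of the values of $x$. It is stable because $gx(g')=x(gg')-x(g)$, and it is a lattice because $V$ is irreducible. By Lemma \ref{euler}, $H^1_f(K,V^*)\neq0$. After scaling, we obtain a Selmer cocycle $y$ of $T^*$ such that $\bar y$ is not a coboundary.

Choose representatives $g$, including $1$, for the cosets $\Gamma_Kg$ in $\Gamma_\Q$. Write $\theta^g=g\theta g^{-1}$ and $\lambda_g(z)=\lambda(gz)$. For $\theta\in\Gamma_L$, define
\begin{align*}
a_g(\theta)&=\bar x(\theta^g)-(\theta^g-1)(\sigma^g-1)^{-1}\bar x(\sigma^g),\\
b_g(\theta)&=\bar y(\theta^g)-(\theta^g-1)(\sigma^g-1)^{-1}\bar y(\sigma^g).
\end{align*}

\begin{lemma}
There are $\theta,\theta'\in\Gamma_L$ with $\langle a_1(\theta'),b_1(\theta)\rangle\neq0$.
\end{lemma}

\begin{proof}
The group $\Gamma_L$ contains $\sigma$, so it has no invariants in $\overline{T^*}$. Restriction from $\Gamma_K$ to $\Gamma_L$ is therefore injective on $H^1$. The cocycle $b_1$ is cohomologous to $\bar y|_{\Gamma_L}$, so $b_1(\theta)\neq0$ for some $\theta$.

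We have $a_1=\bar x|_{\Gamma_L}$, so it remains to show that the span $Y$ of $\bar x(\Gamma_L)$ is all of $\overline T$. Let $\Gamma_K$ act on $\overline T$ by the affine maps $t*u=tu+\bar x(t)$. Then $\Gamma_L$ preserves $Y$. A silent element has exactly one fixed point in $Y$ and exactly one in $\overline T$, so these coincide. For $t\in\Gamma_K$, the silent element $t\sigma t^{-1}$ fixes $t*0=\bar x(t)$. Hence $Y$ contains all values of $\bar x$, and these span $\overline T$.
\end{proof}

Fix such $\theta$ and $\theta'$, and fix $z_*\in Z$ with $\lambda(z_*)\neq0$. Let $\omega:\Gamma_\Q\to\F_p^\times$ be the cyclotomic character. Put
\[
\nu_g=\omega(g)^{-1}\lambda_g(z_*)^2\,\kappa\langle a_g(\theta'),b_g(\theta)\rangle,\qquad
\nu'_g=\omega(g)^{-1}\lambda_g(z_*)^2\,\kappa\langle a_g(\theta),b_g(\theta')\rangle,
\]
so that $\nu_1\neq0$. Define multilinear forms on $Z$ by
\[
\Theta_j=\sum_g\bigl(\nu_g\,\lambda_g^{\otimes j}+\nu'_g\,(-\lambda_g)^{\otimes j}\bigr).
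\]

\begin{lemma}
The form $\Theta_j$ is nonzero for infinitely many $j$.
\end{lemma}

\begin{proof}
The $\lambda_g$ are distinct, since $\Gamma_K$ is the stabilizer of $\lambda$. No $\lambda_g$ is the negative of another, since $H$ has odd order. So there is a point of $Z\otimes\overline\F_p$ at which the forms $\pm\lambda_g$ take distinct nonzero values. Evaluating $\Theta_j$ with every argument at this point gives a nontrivial linear combination of the $j$th powers of these values. By the Vandermonde determinant, it cannot vanish for $2[K:\Q]$ consecutive $j$.
\end{proof}

Choose a lattice in each of the other irreducible summands of the $\mathbb V_{\lambda'}(\psi)$, for all $\lambda'\neq0$. Together with $T$ and $T^*$, this gives a finite list of lattices, and so a finite list of Selmer matrices. Choose one $k$ that serves for all of them. Then fix $m>\max(k,2)$ with $\Theta_{m-2}\neq0$. The conjugates of $z_*$ span $Z$, so we may also fix conjugates $z_0,z_3,\dots,z_{m-1}$ of $z_*$ such that
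\begin{equation}\label{theta}
\Theta:=\Theta_{m-2}(z_0,z_3,\dots,z_{m-1})\neq0.
\end{equation}

From now on, \emph{frozen} means frozen for every lattice in the list. If $c$ is frozen, then by Lemma \ref{semicont} no summand gains Selmer rank under the twist by $c$. But $c\psi$ is Scholz, so $r(c\psi)\geq r(\psi)$. Therefore
\begin{equation}\label{constant}
\dim H^1_f(K,V(c))=\dim H^1_f(K,V)\qquad\text{for every frozen }c.
\end{equation}

\subsection{Independence of the symbols}

Let $n$ be a large integer. Let $\Omega_0/\Q$ be a finite Galois extension containing $L$, such that $\Gamma_{\Omega_0}$ acts trivially on $\overline T$ and $\overline{T^*}$, and such that $\bar x$ and $\bar y$ vanish on it. We build a twisting space $(\cX_0,\Sigma_0)$ by adjoining $n$ blocks of classes of type $(\sigma,z_*)$ relative to $\Omega_0$.

If the blocks are large enough, we can choose a nonzero $c_i$ in the span of the $i$th block, for $1\leq i\leq n$, so that all subsums $c_J$ are frozen. Indeed, given $c_1,\dots,c_{i-1}$, apply Lemma \ref{chev} and \eqref{degree} to
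\[
c\longmapsto\bigl(M(c_J+c)-M(c_J)\bmod\varpi^m\bigr)_{M,\ J\subset\{1,\dots,i-1\}},
\]
where $M$ runs over the Selmer matrices. By Proposition \ref{matrix}(b), the number of coordinates does not depend on the size of the blocks.

For each $i$, choose a prime of the $i$th block at which $c_i$ ramifies, together with the place given by Proposition \ref{adjoin}. Let $\tau_i$ be an inertia element at this place with $c_i(\tau_i)=z_*$. The Frobenius there agrees with $\sigma$ on $\Omega_0$, and $c_j(\tau_i)=0$ for $j\neq i$.

For $I=\{i_1<\dots<i_{m-1}\}\subset\{1,\dots,n\}$ and $3\leq j\leq m-1$, choose a conjugate $t_j$ of $\tau_{i_j}$ with $c_{i_j}(t_j)=z_j$. With $[s,t]=sts^{-1}t^{-1}$, define
\[
\alpha_I=[\tau_{i_1},\theta],\qquad
\alpha'_I=[t_{m-1},[\cdots[t_3,[\tau_{i_2},\theta']]\cdots]],\qquad
\beta_I=[\alpha_I,\alpha'_I].
\]
Both $\alpha_I$ and $\alpha'_I$ fix $L(A[p],\mu_p)$. Hence $\sigma\beta_I$ is silent and lies in $\cN$.

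\begin{prop}\label{comm}
Let $I,J\subset\{1,\dots,n\}$ have size $m-1$, and let $h$ be the symbol of any lifting pair for $(c_j)_{j\in J}$. Then
\[
\sum_g\omega(g)^{-1}\lambda_g(z_0)\bigl(h(\sigma^g\beta_I^g)-h(\sigma^g)\bigr)=
\begin{cases}-\Theta&\text{if }I=J,\\ 0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Index the variables of $\bA$ by $J$, and set $e_i=0$ for $i\notin J$. Let $t$ be a conjugate of $\tau_i$, and put $\mu=\chi_{c_i}(t)$. Then $t$ acts on $T_\bA$ by the scalar $1+\mu e_i$, and on $T^*_\bA$ by $1-\mu e_i$. By \eqref{acyclic}, we have $x_0=df$ and $y_0=df^*$ on the corresponding decomposition group. In particular, $x_0(t)=\mu e_if$ and $y_0(t)=-\mu e_if^*$.

For $s\in\Gamma_K$, the commutator $[t,s]$ acts trivially on $T_\bA$, $T^*_\bA$ and $\mu_p$. The cocycle relation and $e_i^2=0$ give
\begin{equation}\label{onecomm}
x_0([t,s])=\mu e_i\bigl(x_0(s)-(s-1)f\bigr),\qquad
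y_0([t,s])=-\mu e_i\bigl(y_0(s)-(s-1)f^*\bigr).
\end{equation}
When $t=\tau_i^g$, the constant term of $f$ is $(\sigma^g-1)^{-1}\bar x(\sigma^g)$, and similarly for $f^*$. Put $z_1=z_2=z_*$ and $\mu_j=\lambda_g(z_j)$. Repeated use of \eqref{onecomm} yields
\begin{align*}
x_0(\alpha_I^g)&=\mu_1e_{i_1}(a_g(\theta)+\cdots),&
x_0(\alpha_I'^{\,g})&=\mu_2\cdots\mu_{m-1}\,e_{i_2}\cdots e_{i_{m-1}}(a_g(\theta')+\cdots),\\
y_0(\alpha_I^g)&=-\mu_1e_{i_1}(b_g(\theta)+\cdots),&
y_0(\alpha_I'^{\,g})&=(-1)^m\mu_2\cdots\mu_{m-1}\,e_{i_2}\cdots e_{i_{m-1}}(b_g(\theta')+\cdots),
\end{align*}
where the omitted terms have positive degree in the $e_j$.

On the subgroup that acts trivially on $T_\bA$, $T^*_\bA$ and $\mu_p$, the maps $x_0$ and $y_0$ are homomorphisms, and
\[
\gamma(ss')=\gamma(s)+\gamma(s')-\tp\langle x_0(s),y_0(s')\rangle.
\]
It follows that $x_0$ and $y_0$ vanish at $\beta_I^g$, and that
\[
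\gamma(\beta_I^g)=\tp\langle x_0(\alpha_I'^{\,g}),y_0(\alpha_I^g)\rangle-\tp\langle x_0(\alpha_I^g),y_0(\alpha_I'^{\,g})\rangle.
\]
Consequently $h(\sigma^g\beta_I^g)-h(\sigma^g)=\kappa(\gamma(\beta_I^g))$. If $I\neq J$, then some $e_{i_j}$ is zero and this quantity vanishes. If $I=J$, it equals
\[
-\mu_1\cdots\mu_{m-1}\Bigl(\kappa\langle a_g(\theta'),b_g(\theta)\rangle+(-1)^m\kappa\langle a_g(\theta),b_g(\theta')\rangle\Bigr).
\]
Multiplying by $\omega(g)^{-1}\lambda_g(z_0)$ and summing over $g$ gives $-\Theta$.
\end{proof}

\subsection{Comparing the two counts}

\noindent\emph{Proof of Theorem \ref{step}.} There are finitely many sets $J$ and finitely many lifting pairs for each. So there is a finite Galois extension $\Omega/\Q$ such that all the values $h(\varphi^g)$ depend only on $\varphi|_\Omega$.

We enlarge $(\cX_0,\Sigma_0)$ using Proposition \ref{adjoin}, always relative to $\Omega$. We adjoin one class $d_0$ of type $(\sigma,z_0)$, and one class $d_I$ of type $(\sigma\beta_I,z_0)$ for each $I$ of size $m-1$. Let $(\cX,\Sigma)$ be the resulting twisting space, and let $\cD$ be the span of the new classes. Every element of $\cD$ is locally trivial at $\Sigma_0$. The subsums $c_J$ remain frozen, by Proposition \ref{matrix}(b).

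For each $J$ of size $m-1$, let $h_J$ be the symbol that Theorem \ref{recip} provides for $(c_j)_{j\in J}$. Let $s_J(c)$ be the left side of \eqref{law}, which is a linear form on $\cD$. A prime of $\Sigma\setminus\Sigma_0$ splits completely in $K$. If $\mathfrak Q$ is its chosen place, we use the places $g\mathfrak Q$ in \eqref{law}. There we may take $\varphi_{g\mathfrak Q}=\varphi_{\mathfrak Q}^g$, and we have $\chi_c(\tau_{g\mathfrak Q})=\omega(g)^{-1}\lambda_g(c(\tau_{\mathfrak Q}))$. An adjoined class $d$ of type $(\varphi,z_0)$ ramifies at exactly two primes, so
\[
s_J(d)=2\sum_g\omega(g)^{-1}\lambda_g(z_0)\,h_J(\varphi^g).
\]
By Proposition \ref{comm}, $s_J(d_I-d_0)$ equals $-2\Theta$ if $I=J$, and $0$ otherwise. In view of \eqref{theta}, the $\binom n{m-1}$ forms $s_J$ are linearly independent.

Now define a map $\Phi$ on $\cD$ by
\[
\Phi(c)=\bigl(M(c_{J'}+c)-M(c_{J'})\bmod\varpi^m\bigr)_{M,\ |J'|\leq m-2}.
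\]
It has $O(n^{m-2})$ coordinates, with an implied constant independent of $n$. By Lemma \ref{chev}, its zeros span a subspace of codimension $O(n^{m-2})$. For large $n$, this subspace cannot lie in the common kernel of the $s_J$. So there are $c\in\cD$ and $J$ with $\Phi(c)=0$ and $s_J(c)\neq0$.

Consider the subsums of the $m$ classes $(c_j)_{j\in J}$ and $c$. All of them except possibly $c_J+c$ are frozen. By \eqref{degree}, the alternating sum of each matrix $M$ over all these subsums vanishes modulo $\varpi^m$. Hence $c_J+c$ is frozen too. By \eqref{constant}, Theorem \ref{recip} applies and gives $s_J(c)=0$. This contradiction shows that $r(\psi)=0$. \hfill$\Box$

\section{Proofs of Theorems \ref{thE} and \ref{thA}}

We first pass from Selmer groups to Mordell--Weil ranks.

\begin{prop}\label{ranks}
Let $\psi$ be a Scholz lift of $\psi_0$ with $r(\psi)=0$, and let $L\supset L_0$ be the fields cut out by $\psi$ and $\psi_0$. Then $A(L)$ and $A(L_0)$ have the same rank.
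\end{prop}

\begin{proof}
We have $\Gal(L/L_0)=Z$. For $\lambda\neq0$, the subspace of $A(L)\otimes F$ on which $Z$ acts by $\zeta^{-\lambda}$ embeds in $H^1_f(L_0,V_pA\otimes\zeta^{\lambda\circ\psi})$. By Shapiro's lemma, this group is $H^1_f(K_\lambda,\mathbb V_\lambda(\psi))=0$. So $Z$ acts trivially on $A(L)\otimes F$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thA}.} Start with the trivial quotient of $G$, and apply Theorem \ref{step} and Proposition \ref{ranks} at each step of a chief series. We obtain a $G$-field $L$, split completely at $S_0$, such that $A(L)$ and $A(\Q)$ have the same rank.

Let $P\in A(L)$, and let $\tau\in\Gal(L/\Q)$ lie in an inertia group above a ramified prime $q$. A nonzero multiple of $P$ is rational, so $\tau P-P$ is torsion. Since $q\notin S_0$, the variety $A$ has good reduction at $q$, and $\tau P-P$ lies in the kernel of reduction. That kernel is torsion-free, because the ramification index is at most $|G|<q-1$. Hence $\tau P=P$. The inertia groups generate $\Gal(L/\Q)$, and so $A(L)=A(\Q)$.

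Given finitely many such fields, we obtain another by adding their ramified primes to $S_0$. \hfill$\Box$

\medskip

\noindent\emph{Proof of Theorem \ref{thE}.} Suppose that $(*_p)$ fails for $E$. Then every element of the image of $\Gamma_{\Q(\mu_p)}$ in $\mathrm{SL}_2(\F_p)$ has $1$ as an eigenvalue, and so is unipotent. This image is therefore a $p$-group, and it fixes a nonzero point of $E[p]$. This contradicts the hypothesis, so Theorem \ref{thA} applies. \hfill$\Box$

\end{document}
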